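# Connecting orbits of prescribed energy without a splitting hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessio, Montecchiari and Zuniga found a connecting orbit of energy $-c$ for $\ddot q=\nabla V(q)$ when $\{V\le c\}$ splits into two separated parts. We replace the splitting by a homotopy obstruction in any degree, allowing arbitrary analytic singularities on the level $\{V=c\}$. In particular, for analytic $V$ and every $c$, each bounded component of $\{V>c\}$ contains a brake, homoclinic or heteroclinic orbit. We also show that connecting orbits have finite length, so their limit sets are points. The main tool is an almost monotone virial field for an arbitrary subanalytic function.

## 1. Introduction

Let $V\in C^1(\mathbb R^N)$ and $c\in\mathbb R$. A *$c$-connection* is a bounded solution $q:(\alpha,\omega)\to\{V>c\}$, with $-\infty\le\alpha<\omega\le\infty$, of
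$$\ddot q=\nabla V(q),\qquad \tfrac12|\dot q|^2-V(q)=-c,$$
such that $V(q(t))\to c$ at both ends.

At a finite end $\dot q\to0$, and $q$ continues by reflection to an entire $C^2$ solution. If $\nabla V$ is locally Lipschitz, the turning point is not critical, by uniqueness. At an infinite end $\dot q\to0$ and $\ddot q$ is uniformly continuous, so $\nabla V(q)\to0$. The limit set is then a compact connected set of equilibria. Two, one or no finite ends give the brake, homoclinic and heteroclinic types of [AMZ]. In the last case the two limit sets may coincide.

### Known results

Theorem 2.1 of [AMZ] gives a $c$-connection under two assumptions: $\{V\le c\}$ is the union of two closed sets $\mathcal V_\pm$ at positive distance, and the action has a uniformly bounded minimizing sequence. Earlier versions are in [AS, FGN]. Isneri and Montecchiari [IM] extend the theorem to quasilinear kinetic terms under the same two assumptions.

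Without splitting, a compact region $\{V\ge c\}$ contains a brake orbit if $c$ is a *regular* value [Se, Bo, GZ, Be]. At critical values, [FGN] allows a connected boundary when $V$ is even, $V(0)>c$, and the critical points on the boundary are nondegenerate. I know of no existence theorem that allows a connected boundary with general degenerate singularities.

For analytic $V$, Yuan [Yu] recently proved that a critical point which is not a local maximum is the limit of some nonconstant motion. That result is local and does not control the other end of the orbit.

### New results

Call a point $p$ *tame* if either

- $\nabla V(p)\neq0$, or
- there is a $C^2$ diffeomorphism $\Psi$ of an open ball onto a neighbourhood of $p$ such that $V\circ\Psi$ is globally subanalytic.

Every point is tame if $V$ is real analytic, or $C^1$ and semialgebraic. For smooth $V$, Morse–Bott critical points and critical points of finite Milnor number are tame, since $V$ is polynomial there in suitable coordinates.

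Let $\Omega$ be a nonempty union of components of $\{V>c\}$, and let $A=\mathbb R^N\setminus\Omega$. Put $W=V-c$ on $\Omega$ and $W=0$ on $A$. This function is locally Lipschitz. Set
$$J(q)=\int \tfrac12|\dot q|^2+W(q)\,dt .$$

Let $k\ge0$ and let $D^k$ be the closed unit ball of $\mathbb R^k$. A *family* is a continuous map $y\mapsto q_y$ from $D^k$ to $H^1([-T,T],\mathbb R^N)$, for some $T>0$, such that $q_y(\pm T)\in A$ and $q_y$ is constant for $y\in\partial D^k$. Curves are extended to $\mathbb R$ by constants. The *boundary map* $S^k\to A$ of the family is $(y,\pm\sqrt{1-|y|^2})\mapsto q_y(\pm T)$. Our topological hypothesis is:

**(L)** There are an open set $O\supset A$ and a nonempty set $\mathcal F$ of continuous maps $S^k\to A$, none of which is null-homotopic in $O$.

A family is *admissible* if its boundary map lies in $\mathcal F$. Straight segments provide admissible families. Let $m<\infty$ be the infimum of $\max_yJ(q_y)$ over all admissible families. Our coercivity hypothesis is:

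**(C)** For some $R$, the infimum over admissible families with values in $\overline B_R$ is also $m$.

**Theorem 1.** *Assume (L) and (C). If $k\ge1$, assume also that all points of $\partial\Omega$ are tame. Then $\Omega$ contains a $c$-connection of action at most $m$.*

*Whenever all points of $\partial\Omega$ are tame, every $c$-connection in $\Omega$ has finite length. In particular, at an infinite end it converges to a single equilibrium.*

The existence theorem of [AMZ] is the case $k=0$, $\mathcal F=\mathcal V_-\times\mathcal V_+$; see Section 6.

**Corollary 2.** *Let $V$ be real analytic and let $c$ be any real number.*

*(a) Every bounded component of $\{V>c\}$ contains a $c$-connection of finite length. This also holds for $V\in C^1$ if all boundary points of the component are tame.*

*(b) If $\liminf_{|x|\to\infty}V>c$ and $\{V\le c\}$ is nonempty and not contractible, there is a $c$-connection of finite length.*

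The potential $|x|^2$ has no $c$-connections, so (b) needs a topological assumption.

For $k\ge1$ the difficulty is that min-max curves might collapse onto $\partial\Omega$ while keeping their action. The next theorem lets us prevent this.

**Theorem 3.** *Let $K$ be compact, let all points of $K\cap\{V=c\}$ be tame, and let $\varepsilon>0$. There are $a,h_0>0$ such that for each $0<h\le h_0$ some continuous, compactly supported vector field $v$ satisfies*
$$|v|\le h^a,\qquad (v(x)-v(z))\cdot(x-z)\ge-\varepsilon|x-z|^2\quad(x,z\in\mathbb R^N),$$
$$v\cdot\nabla V\ge V-c\quad\text{on }K\cap\{c<V\le c+h\}.$$

As a by-product we obtain *total instability*: each tame point $p$ has a neighbourhood that every motion of energy less than $-V(p)$ leaves. For analytic potentials this was announced by Palamodov [P], and a proof was claimed in the preprint [X]. The later papers [Bu, Yu] report only partial results on it. We use none of these works.

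Tameness cannot be dropped from Theorem 3, since total instability fails at $0$ for $V=e^{-1/x^2}\sin(1/x)$. I do not know whether it is needed for existence in Theorem 1.

The use of virial fields for instability goes back to Chetaev and Palamodov. The case $\kappa=0$ of Lemmas 4 and 5 below, and Lemma 6, are versions of known facts on Lipschitz stratifications [Mo, Pa, NV], whose inductive scheme we follow. The new ingredients are the logarithmic case $\kappa=1$ and the almost monotone field of Lemma 7.

## 2. A pointwise Euler identity

"Definable" means globally subanalytic. We use cell decomposition, piecewise smoothness, dimension theory and Whitney stratifications; see [DM, Va]. We also use two further theorems.

**Preparation** [Pa, LR]. Given a definable $f:\mathbb R^n\to\mathbb R$, there is a finite partition into definable cells such that on each open cell either $f=0$ or
$$f(x)=a(x')\,|y|^{r}\,U\big(\phi_1(x')|y|^{r_1},\dots,\phi_l(x')|y|^{r_l}\big),\qquad y=x_n-\theta(x')\ne0 .$$
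Here $x=(x',x_n)$, the exponents are rational, and $a,\theta,\phi_j$ are definable. The arguments of $U$ are bounded, and $U$ is analytic and nonvanishing near the closure of their range.

**Lipschitz graphs** [Ku]. A definable subset of $\mathbb R^N$ of dimension at most $d<N$ lies in finitely many *$d$-graphs*. A $d$-graph is the graph, in some orthonormal coordinates, of a definable Lipschitz map $\mathbb R^d\to\mathbb R^{N-d}$. (Decompose into L-regular cells and extend the defining maps by McShane's formula.)

Put $\ell(x)=x\log(1/|x|)$ for scalars and vectors, with $\ell(0)=0$. A *skeleton* in $\mathbb R^n$ is a finite family $\mathcal M$ of definable $C^1$ submanifolds of dimension less than $n$ whose union $|\mathcal M|$ is closed.

Throughout, $\kappa\in\{0,1\}$ and $L\ge\kappa$. A vector $\xi$ is *$(\kappa,L)$-adapted* to $\mathcal M$ at $x$ if
$$|\nu\cdot(\xi-\kappa\ell(x-z))|\le L|\nu||x-z|\quad\text{for all }M\in\mathcal M,\ z\in M,\ \nu\perp T_zM. \tag{1}$$

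**Lemma 4.** *For each definable map $f$ on $\mathbb R^n$ there are a skeleton $\mathcal M$ and a constant $C$ such that $f$ is $C^2$ off $|\mathcal M|$ and*
$$|df(x)\xi-\kappa\ell(f(x))|\le CL|f(x)| \tag{2}$$
*whenever $x\notin|\mathcal M|$ and $\xi$ is $(\kappa,L)$-adapted to $\mathcal M$ at $x$.*

*Proof.* Since $|f_j|\log(|f|/|f_j|)\le|f|$, it suffices to treat scalar functions. Call a function *good* on an open set if (2) holds there for some $\mathcal M$ and $C$. Enlarging $\mathcal M$ preserves (2). We may therefore pass to finite definable partitions and discard sets of dimension less than $n$. We use induction on $n$. Constants are good, which settles $n=0$.

We have four rules.

(i) Products of good functions are good, as are powers $|f|^r$ of a nonvanishing good $f$. Indeed, $\ell(fg)=f\ell(g)+g\ell(f)$, and for $f\neq0$, (2) reads $d\log|f|\,\xi=-\kappa\log|f|+O(L)$.

(ii) A bounded good function satisfies $df\,\xi=O(L)$. So a unit $U$ as above, evaluated at bounded good functions, is good.

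(iii) Let $F$ be a sum of two functions $f_\lambda$, or an average $\int_0^1f_\lambda\,d\lambda$ of a $C^1$ family. If the $f_\lambda$ are uniformly good and $|f_\lambda|\le C|F|$, then $F$ is good. This follows from $\ell(f_\lambda)=f_\lambda\log(1/|F|)+O(|F|)$.

(iv) A definable function independent of one coordinate is good. Use the cylinders over the skeleton given by induction, and in (1) take $z$ with that coordinate equal to that of $x$.

By preparation, it remains to show that $y=x_n-\theta(x')$ is good.

Suppose first that all partial derivatives of $\theta$ are bounded by $1$. Add the graph of $\theta$ to the skeleton. Then (1), with $z=(x',\theta(x'))$ and $\nu=\nabla y$, gives (2).

Otherwise, subdivide, permute the coordinates of $x'$, and write $x=(w,s,t)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$. We may assume that $y=t-\theta(w,s)$, that $(w,s)$ ranges over an open cell, and that $|\partial_s\theta|\ge\max_j(1,|\partial_{w_j}\theta|)$. Solve $\tau=\theta(w,s)$ as $s=\psi(w,\tau)$. All partial derivatives of $\psi$ are bounded by $1$.

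Prepare $G=\partial_\tau\psi\neq0$ in the variable $\tau$, with centre $\beta(w)$. After subdivision, the domain of $\psi$ is a cell with fibres $I_w$, which are open intervals not containing $\beta(w)$. Subdividing again, we may assume that the endpoint of $I_w$ nearest to $\theta(w,s)$ is a function $\gamma(w)$. Thus $|\theta-\gamma|\le|\theta-\beta|$.

*Where $|y|\ge\frac12|\theta-\gamma|$*, write $y=(t-\gamma)-(\theta-\gamma)$. Both terms are good by (iv), and both are at most $3|y|$ in modulus. Rule (iii) applies.

*Where $0<|y|<\frac12|\theta-\gamma|$*, the points $\tau_\lambda=(1-\lambda)\theta+\lambda t$, $0\le\lambda\le1$, lie in $I_w$, and
$$\tfrac12\le\frac{\tau_\lambda-\beta}{\theta-\beta}\le\tfrac32 .$$
By (iii) and (iv), the functions $\tau_\lambda-\beta=(1-\lambda)(\theta-\beta)+\lambda(t-\beta)$ are uniformly good. By the prepared form of $G$, the functions $G(w,\tau_\lambda)$ are uniformly good, have one sign, and are comparable to each other. Hence $F=\int_0^1G(w,\tau_\lambda)\,d\lambda$ is good and nonzero. Finally, $yF=\psi(w,t)-s$ is good by the case of bounded derivatives. So $y$ is good by (i). ∎

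## 3. The virial field

### 3.1. A filtration

Fix a definable $f:\mathbb R^N\to\mathbb R$ and a skeleton $\mathcal M_f$ from Lemma 4. For a $d$-graph $\Gamma=\{x''=\theta(x')\}$, put
$$\iota_\Gamma(x')=(x',\theta(x')),\qquad H_\Gamma(x)=x''-\theta(x').$$

We choose graphs by descending induction on $d$, starting with $Z_{N-1}=|\mathcal M_f|$. Cover $Z_d$ by finitely many $d$-graphs, including $\{0\}$ when $d=0$. For each of these graphs $\Gamma$, choose a skeleton $\mathcal M_\Gamma$ in $\mathbb R^d$, with union $\Sigma_\Gamma$, such that:

- **(G1)** Lemma 4 holds for $\theta$, for $D\theta$ (extended by zero), and for $H_{\Gamma'}\circ\iota_\Gamma$, for every chosen graph $\Gamma'$ of dimension at least $d$.
- **(G2)** $\Sigma_\Gamma$ contains the boundary of $\iota_\Gamma^{-1}(P)$ whenever $P$ is a member of $\mathcal M_f$, a chosen graph of dimension at least $d$, or a set $\iota_{\Gamma'}(M)$ with $M\in\mathcal M_{\Gamma'}$ and $\dim\Gamma'>d$.
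- **(G3)** Each $z\in\iota_\Gamma(\Sigma_\Gamma)$ lies in a $C^1$ manifold $\iota_\Gamma(M)$, $M\in\mathcal M_\Gamma$, whose tangent space at $z$ is contained in every limit at $z$ of tangent planes of $\Gamma\setminus\iota_\Gamma(\Sigma_\Gamma)$.

To obtain (G3), first arrange (G1) and (G2). Then Whitney stratify $\Gamma$ compatibly with $\iota_\Gamma(\Sigma_\Gamma)$, and add the projections of the strata of dimension less than $d$. Continue the induction with $Z_{d-1}=\bigcup_\Gamma\iota_\Gamma(\Sigma_\Gamma)$.

List the graphs as $\Gamma_1=\{0\},\Gamma_2,\dots,\Gamma_p$ by nondecreasing dimension. Put
$$Y_0=\emptyset,\qquad Y_i=\Gamma_1\cup\dots\cup\Gamma_i,\qquad Y=Y_p,\qquad S_i=Y_i\setminus Y_{i-1}.$$
Since $\iota_{\Gamma_i}(\Sigma_{\Gamma_i})\subset Y_{i-1}$, the set $S_i$ is a $C^2$ manifold, open in $\Gamma_i$. For $z\in S_i$ write $T_z=T_zS_i$.

Call the members of $\mathcal M_f$, the chosen graphs, and all sets $\iota_\Gamma(M)$ *marked*. They lie in $Y$, and
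$$P\cap S_i\text{ is open in }S_i\text{ for every marked set }P. \tag{3}$$
Indeed, either (G2) applies, or $P$ lies in graphs of smaller dimension and misses $S_i$.

A continuous field $v:\mathbb R^N\to\mathbb R^N$ is *tangent* at $z\in Y$ if $v(z)\in T_z$. It has *class $(\kappa,L)$* if
$$|\nu\cdot(v(x)-v(z)-\kappa\ell(x-z))|\le L|\nu||x-z|\qquad(x\in\mathbb R^N,\ z\in Y,\ \nu\perp T_z). \tag{4}$$
An $L$-Lipschitz field has class $(0,L)$. Adding a Lipschitz field increases $L$ by at most its Lipschitz constant.

If $v$ has class $(\kappa,L)$ and is tangent on $Y$, then (3) shows that $v(x)$ is $(\kappa,L)$-adapted to $\mathcal M_f$ at every $x$. Hence
$$|df\,v-\kappa\ell(f)|\le CL|f| \tag{5}$$
off $|\mathcal M_f|$. By continuity, (5) holds on any open set where $f$ is $C^1$.

### 3.2. Making a field tangent

Constants in this subsection depend only on the choices made above.

**Lemma 5.** *Let $v$ have class $(\kappa,L)$ and be tangent on $Y_{i-1}$. There is a $CL$-Lipschitz field $e$ such that $v-e$ is tangent on $Y_i$. It vanishes at the points of $Y_i$ where $v$ is already tangent, and*
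$$\sup|e|\le C\sup_{z\in Y_i}\operatorname{dist}(v(z),T_z).$$

*Proof.* **Step 1.** Let $j\le i$ and $x\in\Gamma_j$, and use the coordinates of $\Gamma_j$. We claim that the first block $v'(x)$ of $v(x)$ is $(\kappa,CL)$-adapted to $\mathcal M_{\Gamma_j}$ at $x'$.

Take $z'\in M\in\mathcal M_{\Gamma_j}$ and $\nu'\perp T_{z'}M$. Then $z=\iota_{\Gamma_j}(z')\in Y_{i-1}$, and $\nu=(\nu',0)$ is orthogonal to $T_z$ by (3). Thus $\nu\cdot v(z)=0$. The claim follows from (4), because $|x-z|$ and $|x'-z'|$ are comparable.

**Step 2.** From now on use the coordinates and data $\theta,\iota,H,\Sigma$ of $\Gamma_i$. Off $\Sigma$ put
$$B(x')=(-D\theta(x'),\,I),\qquad E(x')=B(x')\,v(\iota(x')),$$
and put $E=0$ on $\Sigma$. We claim that $E$ is $CL$-Lipschitz.

It is continuous at points of $\Sigma$, by (G3), (3), and the tangency of $v$ on $\iota(\Sigma)$.

Fix $x'\notin\Sigma$ and let $\tilde x'\to x'$. Write $x=\iota(x')$, $\tilde x=\iota(\tilde x')$ and $r=|\tilde x'-x'|$. Then
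$$E(\tilde x')-E(x')=B(x')\big(v(\tilde x)-v(x)\big)-\big(D\theta(\tilde x')-D\theta(x')\big)v'(\tilde x).$$
The rows of $B(x')$ are orthogonal to $T_x$ by (3), and $B(x')(\tilde x-x)=O(r^2)$. By (4), the first term is at most $CLr+o(r)$ in modulus.

The second term is $D^2\theta(x')[\tilde x'-x',v'(x)]+o(r)$. By Step 1 and (2) for the bounded map $D\theta$, the derivative of $D\theta$ along $v'(x)$ is $O(L)$. Since $D^2\theta$ is symmetric, this term is also at most $CLr+o(r)$.

Thus $E$ is locally $CL$-Lipschitz off $\Sigma$. It is continuous and vanishes on $\Sigma$, so the claim follows.

**Step 3.** We show that
$$|E(y')|\le CL|H(y)|\qquad(y\in Y_{i-1}). \tag{6}$$
We may assume $y'\notin\Sigma$, so that $dH(y)=B(y')$. Let $y\in S_j$, where $j<i$. Since $v(y)$ is tangent to $S_j$, Step 1 and (2) for $H\circ\iota_{\Gamma_j}$ give
$$B(y')v(y)=\kappa\ell(H(y))+O(L|H(y)|).$$
On the other hand, $y-\iota(y')=(0,H(y))$. So (4) at $z=\iota(y')$ gives
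$$B(y')v(y)-E(y')=\kappa\ell(H(y))+O(L|H(y)|).$$
Subtracting proves (6).

**Step 4.** For $x\in\Gamma_i$ and $y\in Y_{i-1}$ we have $|H(y)|\le C|x-y|$. Steps 2 and 3 therefore give $|E(x')|\le CL|x-y|$. So setting $e=(0,E(x'))$ on $\Gamma_i$ and $e=0$ on $Y_{i-1}$ defines a $CL$-Lipschitz map on $Y_i$. Extend each component to $\mathbb R^N$ with the same Lipschitz constant and supremum norm. On $S_i$ we have $T_x=\ker B(x')$ and $B(x')(v-e)(x)=0$. All the assertions follow. ∎

For $i\ge2$ put $\delta_i=\operatorname{dist}(\cdot,Y_{i-1})$. Note that $\delta_i(y)\le|y|$.

**Lemma 6.** *If $i\ge2$, $y\in S_i$, $\xi\in T_y$, $z\in Y$ and $\nu\perp T_z$, then*
$$|\nu\cdot\xi|\le C|\nu||\xi|\,|y-z|/\delta_i(y).$$

*Proof.* The field $\delta_i(\cdot)\xi$ is $|\xi|$-Lipschitz, vanishes on $Y_{i-1}$, and is tangent at $y$. Apply Lemma 5 with $\kappa=0$ at the steps $i,\dots,p$. We get a $C|\xi|$-Lipschitz field $v$, tangent on $Y$, with $v(y)=\delta_i(y)\xi$. Now use $\nu\cdot v(y)=\nu\cdot(v(y)-v(z))$. ∎

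### 3.3. An almost monotone field

Let $g$ be a Lipschitz Riemannian metric on $\mathbb R^N$, Euclidean outside a compact set. Constants may now depend on $g$.

**Lemma 7.** *There is a field $u$ of class $(1,C)$ such that, for $|x|,|z|\le R$ and $r=|x-z|>0$,*
$$|u(x)-u(z)|\le C_R\,r\big(1+\log^+\tfrac1r\big),\qquad g_z\big(u(x)-u(z),x-z\big)\ge-C_R\,r^2. \tag{7}$$

*Proof.* Fix $i\ge2$. For $y\in S_i$, let $Q_y$ be the $g_y$-orthogonal projection with kernel $T_y$. Put $Q_y=0$ on $\Gamma_i\setminus S_i$. For $y\in S_i$ we have
$$\|g_x-g_y\|\le C\frac{|x-y|}{\delta_i(y)}\quad(x\in\mathbb R^N),\qquad \|Q_x-Q_y\|\le C\frac{|x-y|}{\delta_i(y)}\quad(x\in\Gamma_i). \tag{8}$$
The first bound follows from the assumptions on $g$ and from $\delta_i(y)\le|y|$. For $x\in S_i$, the second follows from the first and Lemma 6. For $x\notin S_i$ it is trivial, since $|x-y|\ge\delta_i(y)$.

Put $x^*=\iota_{\Gamma_i}(x')$, $b(x)=|x-x^*|$ and $\delta(x)=\delta_i(x^*)$. These are Lipschitz in $x$. Define
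$$u_i(x)=\log^+\!\frac{\delta(x)}{b(x)}\;Q_{x^*}(x-x^*),$$
with $u_i=0$ on $\Gamma_i$. Let $u=\ell+\sum_{i\ge2}u_i$.

Fix $x\ne z$. Write $b=b(z)$, $\delta=\delta(z)$ and $\lambda_i=\log^+\frac{\delta}{b+r}$. We claim that
$$u_i(x)-u_i(z)=\lambda_i\,Q_{z^*}(x-z)+O(r). \tag{9}$$
For $0\le t\le Ct_0$ we have $t|\log(t/t_0)|\le C'|t-t_0|$. Also, $\log^+$ is $1$-Lipschitz. Hence, for $w\in\{x,z\}$,
$$b(w)\Big|\log^+\frac{\delta(w)}{b(w)}-\lambda_i\Big|\le b(w)\Big|\log\frac{b(w)}{b+r}\Big|+\frac{b(w)}{b+r}\,|\delta(w)-\delta|\le Cr .$$
So $u_i(w)=\lambda_iQ_{w^*}(w-w^*)+O(r)$. This proves (9) if $\lambda_i=0$.

If $\lambda_i>0$, then $z^*\in S_i$ and $\lambda_i(b+r)\le\delta$. Write
$$Q_{x^*}(x-x^*)-Q_{z^*}(z-z^*)=Q_{z^*}(x-z)-Q_{z^*}(x^*-z^*)+(Q_{x^*}-Q_{z^*})(x-x^*).$$
By (8), the last term is $O(r(b+r)/\delta)$. The middle term is $O(r^2/\delta)$. This is trivial unless $r/\delta$ is small. In that case the lift to $\Gamma_i$ of the segment $[z',x']$ stays in $S_i$, its velocity lies in $\ker Q$ at each point, and we integrate (8) along it. This proves (9).

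The same scalar inequality gives
$$\ell(x)-\ell(z)=\lambda_1(x-z)+O(r),\qquad \lambda_1=\log\frac1{|z|+r}.$$
On bounded sets, $|\lambda_i|\le C_R+\log^+(1/r)$ for all $i$. This gives the first bound in (7), and so $u$ is continuous.

For $i\ge2$ we have $g_{z^*}(Q_{z^*}\eta,\eta)\ge0$. By (8) and $\lambda_ib\le\delta$, it follows that $\lambda_i\,g_z(Q_{z^*}\eta,\eta)\ge-C|\eta|^2$. Since $\lambda_1\ge-C_R$, the second bound in (7) follows.

It remains to prove (4). Let $D_i=\operatorname{dist}(z,Y_i)+r$. The number $b$ is comparable to $\operatorname{dist}(z,\Gamma_i)$, and $|\delta-\delta_i(z)|\le b$. Therefore
$$\max(\delta,b+r)\asymp\max(D_{i-1},b+r),\qquad \min(D_{i-1},b+r)\asymp D_i .$$
Hence $\lambda_i=\log(D_{i-1}/D_i)+O(1)$ for $i\ge2$, while $\lambda_1=\log(1/D_1)$. For $z\in Y$ we have $D_p=r$, and the sum telescopes:
$$\sum_{i\ge1}\lambda_i=\log(1/r)+O(1).$$

Let $\nu\perp T_z$. If $i\ge2$ and $\lambda_i>0$, then $I-Q_{z^*}$ has range $T_{z^*}$, and Lemma 6 gives
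$$\lambda_i\,|\nu\cdot(I-Q_{z^*})(x-z)|\le C|\nu|\,r\,\lambda_ib/\delta\le C|\nu|r.$$
Summing (9), we get $\nu\cdot(u(x)-u(z))=\nu\cdot\ell(x-z)+O(|\nu|r)$. ∎

### 3.4. Proof of Theorem 3

**Proposition 8.** *Let $f$ be definable on $\mathbb R^N$ and $C^1$ on an open ball $G$. Let $g$ be as above and let $\varepsilon>0$. There is $a>0$ such that for all small $h>0$ some continuous field $v_h$ on $G$ satisfies*
$$|v_h|\le h^a,\qquad g_z\big(v_h(x)-v_h(z),x-z\big)\ge-\varepsilon|x-z|^2,\qquad df\,v_h\ge f\ \text{ where }0<f\le h .$$

*Proof.* Apply Lemma 5 to $u$ at the steps $1,\dots,p$. The resulting field $v$ is tangent on $Y$ and differs from $u$ by a Lipschitz field. So it has class $(1,C)$ and satisfies (7).

Let $\chi\in C_c^\infty$ equal $1$ on $G$, and mollify $\chi v$ at scale $s<\frac12$. By (7), the result is $C\log(1/s)$-Lipschitz and lies within $Cs\log(1/s)$ of $\chi v$. Correct it by Lemma 5, with $\kappa=0$, at the steps $1,\dots,p$. Since $\chi v$ is tangent on $Y$, each step preserves both bounds up to a constant factor. We obtain a field $w$, tangent on $Y$, with
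$$\operatorname{Lip}w\le C\log(1/s),\qquad |v-w|\le Cs\log(1/s)\ \text{ on }G .$$

Take $s=h^{2a}$, $\Lambda=\log(1/h)$ and $v_h=2(v-w)/\Lambda$. Then $|v_h|\le Ca\,h^{2a}$, and the second inequality holds with $C/\Lambda+Ca$ in place of $\varepsilon$. By (5), applied to $v$ and to $w$,
$$df\,v_h\ge2\,(1-C/\Lambda-Ca)\,f\qquad\text{where }0<f\le h .$$
The constants do not depend on $a$ or $h$. Choose $a$ small and then $h$ small. ∎

To prove Theorem 3, we first construct fields near each point of $K\cap\{V=c\}$.

Near a regular point, take the constant field $h\xi$, where $\xi\cdot\nabla V\ge1$.

Near a critical point, apply Proposition 8 to $f=V\circ\Psi-c$, extended by zero. Use a small ball $G$ and a metric $g$ that equals, on $G$, the pull-back of the Euclidean metric by $\Psi$. Put $\tilde v(\Psi(x))=D\Psi(x)v_h(x)$. Since $\Psi$ is $C^2$,
$$\big(\tilde v(\Psi x)-\tilde v(\Psi z)\big)\cdot(\Psi x-\Psi z)=g_z\big(v_h(x)-v_h(z),x-z\big)+O(h^a|x-z|^2).$$
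So $\tilde v$ has the required properties on $\Psi(G)$, after adjusting $\varepsilon$ and $a$.

Choose finitely many such fields $v_j$ whose domains cover $K\cap\{V=c\}$. Choose smooth $\chi_j\ge0$, compactly supported in these domains, with $\sum\chi_j\le1$ and with equality near $K\cap\{V=c\}$. Put $v=\sum\chi_jv_j$. For small $h$, the inequality for $v\cdot\nabla V$ holds. For nearby $x$ and $z$,
$$v(x)-v(z)=\sum_j\chi_j(z)\big(v_j(x)-v_j(z)\big)+O(h^a|x-z|).$$
This gives the monotonicity bound locally, and subdividing segments gives it globally. Decreasing $a$ and $h_0$ absorbs the constants. ∎

## 4. Finite length and total instability

Take $K,a,h_0$ as in Theorem 3, with $\varepsilon=\frac14$. Let $q:[t_1,t_2]\to K\cap\{V>c\}$ solve $\ddot q=\nabla V(q)$, and suppose that
$$\tfrac12|\dot q|^2\le V(q)-c\le h\le h_0 .$$
A mollification $w$ of the field $v$ satisfies $Dw\,\eta\cdot\eta\ge-\frac14|\eta|^2$. Therefore
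$$\frac d{dt}\big(\dot q\cdot w(q)\big)\ge w(q)\cdot\nabla V(q)-\tfrac12\,(V(q)-c).$$
Integrating and letting $w\to v$ uniformly gives
$$\int_{t_1}^{t_2}(V(q)-c)\,dt\le2h^a\big(|\dot q(t_1)|+|\dot q(t_2)|\big). \tag{10}$$

**Finite length.** Let $q$ be a $c$-connection in $\Omega$, and let all points of $\partial\Omega$ be tame. Take for $K$ the closure of the orbit. For $t$ near $\omega$ put
$$\sigma(t)=\int_t^\omega W(q),\qquad h(t)=\sup_{[t,\omega)}W(q).$$
Letting $t_2\to\omega$ in (10) gives $\sigma\le2h^a|\dot q|$. Since $|\frac d{dt}W(q)^{3/2}|\le CW(q)$, we also have $h^{3/2}\le C\sigma$. Thus $\sigma^{1-2a/3}\le C|\dot q|$, and
$$|\dot q|=\frac{2W(q)}{|\dot q|}\le-C\dot\sigma\,\sigma^{2a/3-1}.$$
The right side is integrable up to $\omega$. The end $\alpha$ is treated in the same way. This proves the second part of Theorem 1.

**Total instability.** Let $p$ be tame and $c=V(p)$. Tameness is an open condition, so (10) applies in a small closed ball about $p$ on which $V\le c+h_0$. A motion of energy $-c-\eta$, with $\eta>0$, satisfies $V(q)-c\ge\eta$. By (10), it leaves the ball within time $C/\eta$.

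## 5. Proof of existence in Theorem 1

Every admissible family meets $\mathbb R^N\setminus O$, since otherwise it would fill its boundary map inside $O$. On the compact set $\overline B_R\setminus O$, the function $W$ has a positive minimum. For curves in $\overline B_R$,
$$\Big|\frac d{dt}W(q)^{3/2}\Big|\le C\big(\tfrac12|\dot q|^2+W(q)\big).$$
Together with (C), these facts give $m>0$.

### Step 1. Preventing collapse

**Claim.** *There are $m_1<m$ and $h_1>0$ such that for every $\eta>0$ some admissible family in $\overline B_{R+1}$ satisfies $\max_yJ(q_y)\le m+\eta$ and*
$$J(q_y)\ge m_1\ \Longrightarrow\ \max_tW(q_y(t))\ge h_1 .$$

For $k=0$ the family is a single curve, and the claim follows from the preceding paragraph.

Let $k\ge1$. Apply Theorem 3 to $K=\overline\Omega\cap\overline B_{R+1}$, with $\varepsilon=\frac14$ and a fixed $h\le\min(1,h_0)$. Choose $\mu_0\in(0,1]$ with $\mu_0\operatorname{Lip}(W|_{\overline B_{R+1}})\le h/4$. Put
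$$m_1=e^{-\mu_0/16}m>m/2,\qquad h_1=h/4 .$$

Given $\rho\in(0,h)$, a sufficiently fine mollification $w$ of $v$ satisfies
$$|w|\le1,\qquad Dw\,\xi\cdot\xi\ge-\tfrac14|\xi|^2,\qquad w\cdot\nabla W\ge\tfrac34W\ \text{ on }\overline B_{R+1}\cap\{\rho\le W\le h\}.$$
The flow $\Phi_\mu$ of $-w$ is $e^{\mu/4}$-Lipschitz for $\mu\ge0$. If $|x|\le R$, $W(x)\le h$ and $0\le\mu\le1$, then
$$W(\Phi_\mu x)\le\max\big(\rho,\ e^{-3\mu/4}W(x)\big).$$

Take an admissible family on $[-T,T]$, with values in $\overline B_R$ and $\max J\le m+\eta/2$. Choose a continuous $\mu:D^k\to[0,\mu_0]$ such that

- $\mu=0$ on $\partial D^k$ and wherever $\max W(q_y)\ge h$;
- $\mu=\mu_0$ wherever $\max W(q_y)\le h/2$ and $J(q_y)\ge m/2$.

Let $\zeta$ equal $1$ on $[-T,T]$, vanish for $|t|\ge T+S$, and be affine in between. Define
$$\hat q_y(t)=\Phi_{\mu(y)\zeta(t)}(q_y(t)),\qquad \tilde q_y(t)=\hat q_y\big(e^{-5\mu(y)/8}\,t\big).$$
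This is a family in $\overline B_{R+1}$ with the same boundary map.

On $[-T,T]$, the flow multiplies the kinetic term by at most $e^{\mu/2}$. Up to the error $\rho$, it multiplies the potential term by at most $e^{-3\mu/4}$. On the two transition intervals, $\hat q_y$ has speed at most $1/S$ and $W(\hat q_y)\le\rho$. After the change of time,
$$J(\tilde q_y)\le e^{-\mu(y)/8}J(q_y)+\frac1S+4\rho\,(T+S).$$

Choose $S$ large and then $\rho$ small, so that the last two terms total at most $\eta/2$. For small $\eta$, we then have $J(\tilde q_y)<m_1$ whenever $\mu(y)=\mu_0$ or $J(q_y)\le m/2$. Every other curve had $\max W(q_y)>h/2$, and its points moved by at most $\mu_0$. So it still has $\max W\ge h_1$. This proves the claim.

### Step 2. Almost critical curves

For large $n$, take the family of the claim with $\eta=n^{-2}$. Regard it as a family on $[-T_n,T_n]$, with $T_n\ge n$.

Choose $\rho_n>0$ with $2T_n\rho_n\le n^{-2}$. Let $\psi_n$ be a $C^1$ function that vanishes near $0$, with $0\le\psi_n'\le1$ and $\psi_n'=1$ on $[\rho_n,\infty)$. Then $W_n=\psi_n\circ W$ is $C^1$. Its action $J_n$ is a $C^1$ functional on $H^1(-T_n,T_n)$, and
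$$J-n^{-2}\le J_n\le J .$$
Write $d_0J_n$ for the restriction of its differential to $H^1_0$.

A partition of unity gives a locally Lipschitz vector field $X:H^1\to H^1_0$ with the following properties:

- $\|X\|\le1$ and $dJ_n(X)\le0$;
- $X=0$ where $J_n=0$;
- $dJ_n(X)\le-4/n$ wherever $J_n\ge m/2$ and $\|d_0J_n\|\ge5/n$.

Flow the family along $X$ for time $1/n$. The result is admissible, so one of its curves has $J\ge m$. Along the flow line ending at that curve, $J_n$ stays in $[m-n^{-2},m+n^{-2}]$. Hence $J_n$ cannot decrease at rate $4/n$ throughout, and some point $q_n$ of the flow line satisfies
$$\|d_0J_n(q_n)\|<5/n,\qquad J(q_n)\le m+2n^{-2}.$$
The initial curve of this flow line has $J\ge m_1$, and it is within $1/n$ of $q_n$ in $H^1$. So, for large $n$,
$$\|q_n\|_\infty\le R+2,\qquad \max W(q_n)\ge h_1/2 .$$

### Step 3. The limit

Translate time so that $W(q_n(0))\ge h_1/2$. Along a subsequence, $q_n\to q$ locally uniformly and weakly in $H^1_{\rm loc}$. Then $q$ is bounded, $J(q)\le m$, and $q(0)\in\Omega$. We may assume that the translated time intervals converge to an unbounded open interval $I$. Outside $I$ the curve $q$ lies in $A$, so $0\in I$.

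We have $\nabla W_n(q_n)=\vartheta_n\nabla V(q_n)$, where $\vartheta_n=\psi_n'(W(q_n))\in[0,1]$. Passing to a weak-$*$ limit $\vartheta$, we obtain
$$\ddot q=\vartheta\,\nabla V(q)\quad\text{on }I .$$
Almost everywhere, $\vartheta=1$ where $q\in\Omega$, and $\vartheta=0$ where $q\notin\overline\Omega$. On the set of times where $q\in\partial\Omega$, both $V(q)$ and $W(q)$ are constant, so their derivatives vanish almost everywhere there. Thus $\vartheta\,\nabla V(q)\cdot\dot q=\frac d{dt}W(q)$ almost everywhere.

It follows that $\frac12|\dot q|^2-W(q)$ is constant on $I$. It is also integrable on this unbounded interval, so it is zero.

Let $(\alpha,\omega)\subset I$ be the component of $q^{-1}(\Omega)$ containing $0$. On it, $q$ is a classical solution of energy $-c$. At a finite end, $W(q)\to0$ by continuity. At an infinite end, $W(q)\to0$ because $W(q)$ is Lipschitz and integrable. So $q|_{(\alpha,\omega)}$ is a $c$-connection. ∎

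## 6. Consequences

**The theorem of [AMZ].** Under its hypotheses, take $\Omega=\{V>c\}$, $k=0$ and $\mathcal F=\mathcal V_-\times\mathcal V_+$. Let $O$ be the union of disjoint open neighbourhoods of $\mathcal V_\pm$.

Every path from $\mathcal V_-$ to $\mathcal V_+$ contains an arc in $\{V\ge c\}$ joining them. So $m$ is at least the infimum considered in [AMZ]. Conversely, a bounded curve in their class can be cut near $\mathcal V_\pm$ and completed by short segments at arbitrarily small cost. Their coercivity condition therefore gives (C), and the two infima agree.

The orbit of Section 5 runs from $\mathcal V_-$ to $\mathcal V_+$. Suppose instead that it approached $\mathcal V_-$ as $t\to\omega$. Take $t$ near $\omega$ and $n$ large, and replace $q_n|_{(-\infty,t]}$ by a short segment starting on $\mathcal V_-$. Up to an arbitrarily small error, this saves at least the action of $q|_{(\alpha,0]}$, which is positive. That contradicts the definition of $m$. The other end is symmetric.

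**Proof of Corollary 2(a).** Let $\Omega\subset B_r$ be the component, and choose $p\in\Omega$. Take $k=N-1$ and $O=\mathbb R^N\setminus\{p\}$, and let $\mathcal F$ consist of the map $x\mapsto rx$. Then (L) holds.

Choose a smooth $1$-Lipschitz radial map that fixes $\overline B_r$ and sends its complement into $\overline B_{r+1}\setminus B_r$. Composing a family with this map does not increase $J$. So (C) holds, and Theorem 1 applies. ∎

**Proof of Corollary 2(b).** The set $A=\{V\le c\}$ is compact and semianalytic. It is therefore triangulable, and is a retract of an open neighbourhood $O$. By Whitehead's theorem, some map $\varphi:S^k\to A$ with $k\ge0$ is not null-homotopic in $A$. Then it is not null-homotopic in $O$ either. Take $\mathcal F=\{\varphi\}$.

Since $J(q)\ge\int\sqrt{2W(q)}\,|\dot q|$ and $\liminf_{|x|\to\infty}W>0$, curves that start in $A$ and have $J\le m+1$ stay in a fixed ball. So (C) holds, and Theorem 1 applies. ∎
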